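# Quantum and braided Riemannian geometry by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main results of Majid's *Quantum and braided group Riemannian geometry*. The left–right symmetry of strong connections follows by cancellation in a convolution monoid. The torsion and cotorsion formulas are two cases of one Leibniz rule. The framing of a homogeneous space is the invariant part of an evident isomorphism. One argument covers both quantum groups and braided groups, with no translation map and no braid diagrams.

## 1. The theorem

Majid's paper [M] labels no statement "Theorem". Its central construction consists of Lemma 3.1 and Propositions 3.3–3.6, with braided versions A.1–A.5. Its general existence result is Proposition 4.3, which frames every quantum homogeneous space. We take all of these together as the main theorem. We do not revisit the local formulas or the other examples.

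### Setting

We work with vector spaces over a field or, as in [M2], in an abelian braided category with exact tensor product. The braiding is $\Psi$, which for vector spaces is the flip. Tensor products of algebras and of comodules are the braided ones. Our formulas with elements never permute tensor factors, so in a braided category they abbreviate composites of morphisms. Sums are suppressed, and $\mu$ denotes multiplication.

Let $H$ be a Hopf algebra with invertible antipode $S$. Let $P$ be a right $H$-comodule algebra, with invariants $M=P^H$. Right coactions $\Delta_Rv=v_{(0)}\otimes v_{(1)}$ correspond to left coactions $\Delta_Lv=v_{(-1)}\otimes v_{(0)}$ by
$$\Delta_R=\Psi(S\otimes\mathrm{id})\Delta_L. \tag{1}$$

The universal $n$-forms $\Omega^nP\subset P^{\otimes(n+1)}$ are the tensors killed by every multiplication of adjacent factors. We have $dp=1\otimes p-p\otimes1$, and a product of two tensors multiplies the adjacent copies of $P$. For a comodule $V$, put
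$$L^n=(\Omega^nM)P,\qquad R^n=P\,\Omega^nM,\qquad E^n=(L^n\otimes V)^H,\qquad E=E^0.$$
Colinear maps into $L^n$ are called *left strongly tensorial forms*, and those into $R^n$ are *right strongly tensorial forms*. For colinear $\theta:V\to R^k$ and $e=w\otimes v\in E^n$, put
$$\langle e,\theta\rangle=w\,\theta(v),\qquad s_\theta=\langle-,\theta\rangle|_E.$$

A *connection* [BM1] is a map $\omega:H\to\Omega^1P$ such that $\ell(h)=\omega(h)+\varepsilon(h)1\otimes1$ satisfies
$$\ell(1)=1\otimes1,\qquad \chi\ell(h)=1\otimes h,\qquad \Delta_R\ell=(\ell\otimes\mathrm{id})\mathrm{Ad}.$$
Here $\chi(p\otimes q)=pq_{(0)}\otimes q_{(1)}$, and $\mathrm{Ad}$ is the right adjoint coaction. The two covariant derivatives on $P$ are
$$Dp=dp-p_{(0)}\omega(p_{(1)}),\qquad \bar Dp=dp+\omega(p_{(-1)})p_{(0)}.$$
They extend to forms as $D=\mathrm{hor}\circ d$ and $\bar D=\overline{\mathrm{hor}}\circ d$, using the horizontal projections
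$$\mathrm{hor}(p\,dq_1\cdots dq_n)=p\,Dq_1\cdots Dq_n,\qquad \overline{\mathrm{hor}}(dq_1\cdots dq_n\,p)=\bar Dq_1\cdots\bar Dq_n\,p.$$

### Theorem (Majid)

**(A) Tensorial forms** [M, 3.1, A.1]. Suppose that $P$ is flat as a right $M$-module and that $\chi$ induces an isomorphism $P\otimes_MP\cong P\otimes H$. Then $\theta\mapsto s_\theta$ is a bijection from colinear maps $V\to R^n$ to left $M$-linear maps $E\to\Omega^nM$.

**(B) Strong connections** [M, 3.4, A.3]. For a connection, the following are equivalent:

- (i) $DP\subset L^1$;
- (ii) $(\Delta_L\otimes\mathrm{id})\ell=(\mathrm{id}\otimes\ell)\Delta$;
- (iii) $(\mathrm{id}\otimes\Delta_R)\ell=(\ell\otimes\mathrm{id})\Delta$;
- (iv) $D$ preserves left strongly tensorial forms.

Such a connection is called *strong*. For a strong connection, $\bar D$ preserves right strongly tensorial forms, and
$$\bar D\theta(v)=d\theta(v)+\omega(v_{(-1)})\theta(v_{(0)}).$$

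**(C) Covariant derivative, torsion and cotorsion** [M, 3.3, 3.5, 3.6, A.2, A.4, A.5]. Let $\omega$ be strong. Let $\theta:V\to R^1$ be a *frame resolution*, meaning that $\theta$ is colinear and $s_\theta:E\to\Omega^1M$ is invertible.

1. The map $\nabla=(\mathrm{id}\otimes s_\theta)(D\otimes\mathrm{id})s_\theta^{-1}$ sends $\Omega^1M$ to $\Omega^1M\otimes_M\Omega^1M=\Omega^2M$, and $\nabla(m\alpha)=(dm)\alpha+m\nabla\alpha$. If $\alpha=s_\theta(p\otimes v)$, then
$$\nabla\alpha=1\otimes\alpha-p_{(0)}\ell(p_{(1)})\theta(v).$$
2. The torsion $T=d-\nabla$ satisfies $Ts_\theta=s_{\bar D\theta}$.
3. Suppose $V$ has a dual $V^*$. View a colinear map $\gamma:V^*\to L^1$ as an element of $E^1$ by coevaluation. The metric $g=\langle\gamma,\theta\rangle$ and the cotorsion $\Gamma=\langle D\gamma,\theta\rangle$ satisfy
$$\Gamma=dg+(\mathrm{id}\otimes T)g.$$
If $s_\gamma:(V^*\otimes P)^H\to\Omega^1M$, $f\otimes p\mapsto\gamma(f)p$, is invertible, then also $\Gamma=(T_\gamma\otimes\mathrm{id})g$, where $T_\gamma=s_{D\gamma}s_\gamma^{-1}$.

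**(D) Homogeneous spaces are framed** [M, 4.3]. Let $\pi:P\to H$ be a Hopf algebra map and let $\Delta_R=(\mathrm{id}\otimes\pi)\Delta$. Put $\Theta=(S\otimes\mathrm{id})\Delta:P\to P\otimes P$. Make $V=M\cap\ker\varepsilon$ a comodule through the left coaction $(\pi\otimes\mathrm{id})\Delta$. Then $\theta=\Theta|_V$ is a frame resolution.

Suppose further that $i:H\to P$ is a unital section of $\pi$, colinear for both $(\mathrm{id}\otimes\pi)\Delta$ and $(\pi\otimes\mathrm{id})\Delta$. Then $\ell=\Theta i$ defines a strong connection, and on $\Omega^1M$
$$\nabla(m\otimes n)=1\otimes m\otimes n-mn_{(1)}\,\Theta\big(i\pi(n_{(2)})\big)\,\Theta(n_{(3)}).$$

## 2. Previous work and what is new

Majid proves the quantum statements by Sweedler calculus, using earlier results on strong connections and the inverse Galois map. He then proves the braided statements separately with diagrams.

The theory was extended to coalgebra bundles in [BM2, §5] and to non-universal calculi in [M3, M4]. A textbook account is [BeM, Ch. 5]. The framing theorem [M4, Theorem 2.1] refers back to [M] for equivariance and invertibility. The recent account [G] proves (A) with the translation map. Strong connections are due to Hajac [H], and their equivalent descriptions are developed in [HM, DGH, BH].

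What is new here is the proof. It makes four simplifications.

| Part | In [M] | Here |
|---|---|---|
| (B) | Imports a strongness criterion, factors it through the inverse Galois map, transforms it by antipode calculations, and passes to $H^{\mathrm{op}}$ | Cancels a factor in a convolution identity |
| (C) | Expands torsion and cotorsion separately as tensors and compares terms | Uses one Leibniz rule, in degrees 0 and 1 |
| (D) | Computes equivariance in Sweedler notation, then checks the range of a candidate inverse | Inverts a product, then takes invariants of an isomorphism |
| Braided case | Gives a second set of proofs, by diagrams | Uses the same proof |

I know of no simpler proof of the full theorem. No result of [M] and no structure theorem for Hopf–Galois extensions is used. The framing in (D) is proved for every Hopf algebra map, with no surjectivity, Galois or flatness assumption. It is also proved in the braided case, which [M] only asserts.

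The tools are old. Writing a coaction as a convolution is familiar from cleft extensions [DT]. Treating a connection as a group-valued function of two points is the viewpoint of [K]. The Leibniz argument is the classical one, as in [M, 2.5]. The shear map below is standard and underlies [M, 4.1, 4.3]. The proof of (A) is the usual descent argument (cf. [S]), for which I claim no novelty.

## 3. Preliminaries

**Universal forms.** Put $\bar M=M/1$, the cokernel of the unit. Consider the map $p\otimes q_1\otimes\dots\otimes q_n\mapsto p\,dq_1\cdots dq_n$. It fixes $\Omega^nP$. It kills tensors with a $1$ in one of the last $n$ slots, and it changes any tensor only by such terms. Hence
$$R^n=\Omega^nP\cap(P\otimes M^{\otimes n})\cong P\otimes\bar M^{\otimes n}\cong P\otimes_M\Omega^nM,$$
and symmetrically for $L^n$. Since $H$ coacts trivially on the slots in $M$, it follows that
$$(L^nR^k)^H=\Omega^{n+k}M,\qquad E^n=\Omega^nM\otimes_ME.$$
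Thus $\langle-,\theta\rangle$ is the map $\mathrm{id}\otimes s_\theta:E^n\to\Omega^{n+k}M$.

**The shear.** For a left comodule $V$ over any Hopf algebra, the map
$$\kappa(h\otimes v)=hS(v_{(-1)})\otimes v_{(0)}$$
is invertible, with inverse $h\otimes v\mapsto hv_{(-1)}\otimes v_{(0)}$. By (1), the coaction on a tensor product $W\otimes V$ of $H$-comodules is $(\mathrm{id}\otimes\Psi\kappa)(\Delta_R\otimes\mathrm{id})$. Undoing $\Psi\kappa$ gives
$$(W\otimes V)^H=\ker(\Delta_R\otimes\mathrm{id}-\mathrm{id}\otimes\Delta_L). \tag{2}$$

**Convolution.** For an algebra $A$, the maps $a:H\to A$ form a monoid under convolution $*$. This monoid has a right action and a left action on the maps $f:V\to A$:
$$(f*a)(v)=f(v_{(0)})a(v_{(1)}),\qquad (a*f)(v)=a(v_{(-1)})f(v_{(0)}).$$
We never need the two actions to commute.

Let $t:H\to A\otimes H$ be the inclusion. Its convolution inverse is $t^{-1}=tS$. In $A\otimes H$, the product of $H$ with $A$, in that order, is $\Psi$. So (1) says that every $f:V\to A\subset A\otimes H$ satisfies
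$$(f\otimes\mathrm{id})\Delta_R=f*t=t^{-1}*f. \tag{3}$$
If $A$ is also a comodule, then $f$ is colinear exactly when $\Delta_Rf$ equals this map. Likewise, for $a:H\to A$, the definition of the adjoint coaction reads
$$(a\otimes\mathrm{id})\mathrm{Ad}=t^{-1}*a*t.$$

We use $A=P\otimes P$ and $A=\Omega P$. If the category lacks infinite sums, truncate $\Omega P$ in a high degree.

## 4. Proof of (B)

Let $x,y:P\to Q$ and $t:H\to Q$ be the three inclusions into the algebra $Q=P\otimes P\otimes H$. The maps $x$, $y$, $x*t$ and $y*t$ are algebra maps. One may think of $x,y$ as two points of the bundle and of $t$ as a group element.

For a map $F$ with values in $P\otimes P$, and any maps $u,u':P\to Q$, write
$$F(u,u')=\mu(u\otimes u')F.$$
Then $F(x,y)=F$ and $F(x*t,y*t)=\Delta_RF$. The last two connection axioms become
$$\ell(x,x*a)=a\quad\text{for all }a:H\to Q, \tag{4}$$
$$\ell(x*t,y*t)=t^{-1}*\ell*t. \tag{5}$$
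By (4), **$x$ can be cancelled**: if $x*a=x*b$, then $a=b$.

Define
$$\sigma(p)=p_{(0)}\ell(p_{(1)})=1\otimes p-Dp,\qquad \bar\sigma(p)=\ell(p_{(-1)})p_{(0)}=p\otimes1+\bar Dp.$$
For algebra maps $u,u'$ we have
$$\sigma(u,u')=u*\ell(u,u'),\qquad \bar\sigma(u,u')=\ell(u,u')*u'.$$

Multiplying $x$, $y$ and $t$, with $t$ in any of the three positions, identifies the corresponding triple tensor product with $Q$. Condition (i) says that $\sigma P\subset M\otimes P$, and is therefore equivalent to $\sigma(x*t,y)=\sigma(x,y)$. For (ii), apply the isomorphism $\mu(t^{-1}\otimes x\otimes y)$ to both sides and use $t^{-1}*x=x*t$. For (iii), apply $\mu(x\otimes y\otimes t)$. The three conditions become
$$\text{(i)}\ \ x*t*\ell(x*t,y)=x*\ell,\qquad \text{(ii)}\ \ \ell(x*t,y)=t^{-1}*\ell,\qquad \text{(iii)}\ \ \ell(x,y*t)=\ell*t.$$

**(i) ⇔ (ii).** Cancel $x$.

**(ii) ⇒ (iii).** The tensor identity (ii) can be evaluated with any second argument in place of $y$. So the left side of (5) equals $t^{-1}*\ell(x,y*t)$. Cancel $t^{-1}$.

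**(iii) ⇒ (ii).** In the same way, the left side of (5) equals $\ell(x*t,y)*t$. Cancel $t$.

Now assume these conditions. By (iii) and (3),
$$\bar\sigma(x,y*t)=(\ell*t)*(t^{-1}*y)=\ell*y=\bar\sigma(x,y).$$
Thus $\bar\sigma P\subset P\otimes M$, that is, $\bar DP\subset R^1$.

**Higher forms.** For $m\in M$ we have $D(mp)=(dm)p+m\,Dp$. Since $(dm)p=d(mp)-m\,dp$, the projection $\mathrm{hor}$ commutes with left multiplication by $dm$, and hence by all of $\Omega M$. Symmetrically, $\overline{\mathrm{hor}}$ commutes with right multiplication by $\Omega M$. So for $\alpha\in\Omega^nM$,
$$D(\alpha p)=(d\alpha)p+(-1)^n\alpha\,Dp\in L^{n+1},\qquad \bar D(p\alpha)=(\bar Dp)\alpha+p\,d\alpha\in R^{n+1}.$$
For colinear $\varphi:V\to L^n$ and $\theta:V\to R^n$, these formulas read
$$D\varphi=d\varphi-(-1)^n\varphi*\omega,\qquad \bar D\theta=d\theta+\omega*\theta. \tag{6}$$

Both maps in (6) are colinear. Indeed, $d$ is colinear, and in $\Omega P\otimes H$ equation (3) gives
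$$\Delta_R(\varphi*\omega)=(\varphi*t)*(t^{-1}*\omega*t)=(\varphi*\omega)*t,$$
$$\Delta_R(\omega*\theta)=(t^{-1}*\omega*t)*(t^{-1}*\theta)=t^{-1}*(\omega*\theta).$$
This proves (iv) and the assertions about $\bar D$. Finally, (iv) applied to $\mathrm{id}_P$ gives (i). ∎

## 5. Proof of (C)

By (B) applied to the identity of $L^n$, the map $D\otimes\mathrm{id}$ sends $E^n$ to $E^{n+1}$. We denote it by $D$. So $\nabla$ is well defined, and $\nabla s_\theta(e)=\langle De,\theta\rangle$. Its Leibniz rule follows from $D(mp)=(dm)p+m\,Dp$. Its explicit form follows from $Dp=1\otimes p-\sigma(p)$. This proves part 1.

Let $e=w\otimes v\in E^n$. By (2),
$$w_{(0)}\,\omega(w_{(1)})\,\theta(v)=w\,\omega(v_{(-1)})\,\theta(v_{(0)}).$$
The two connection terms coming from (6) therefore cancel, and the Leibniz rule for $d$ gives
$$d\langle e,\theta\rangle=\langle De,\theta\rangle+(-1)^n\langle e,\bar D\theta\rangle. \tag{7}$$

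For $n=0$, equation (7) is $d\circ s_\theta=\nabla s_\theta+s_{\bar D\theta}$. This proves part 2 and shows that $T$ is left $M$-linear.

For $n=1$ and $e=\gamma$, equation (7) is
$$dg=\Gamma-(\mathrm{id}\otimes Ts_\theta)\gamma=\Gamma-(\mathrm{id}\otimes T)g.$$

For the last claim, view $\theta$ by coevaluation as an element $\theta'$ of
$$(V^*\otimes R^1)^H=(V^*\otimes P)^H\otimes_M\Omega^1M.$$
By definition, $g=(s_\gamma\otimes\mathrm{id})\theta'$ and $\Gamma=(s_{D\gamma}\otimes\mathrm{id})\theta'$. Hence $\Gamma=(T_\gamma\otimes\mathrm{id})g$. ∎

## 6. Proof of (D)

**The framing.** Coassociativity gives $\Delta M\subset P\otimes M$. Applying $\varepsilon\otimes\mathrm{id}$ to $\Delta_Rm=m\otimes1$ gives $\pi(m)=\varepsilon(m)1$. Together these show that $(\pi\otimes\mathrm{id})\Delta$ restricts to $V$.

The shear of the left $P$-comodule $M$ is the automorphism $\kappa(p\otimes m)=p\,\Theta(m)$ of $P\otimes M$. It satisfies $\mu\kappa=\mathrm{id}\otimes\varepsilon$. Passing to kernels gives an isomorphism
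$$P\otimes V\ \xrightarrow{\ \sim\ }\ R^1,\qquad p\otimes v\mapsto p\,\theta(v). \tag{8}$$

Write $\star$ for convolution of maps $P\to Q$ using the coproduct of $P$. Then $u*a=u\star a\pi$, and $\Theta(u,u')=u^{-1}\star u'$ whenever $u$ is an algebra map. The second slot of $\theta$ lies in $M$, where $y*t=y$. So on $V$,
$$\Delta_R\theta=\theta(x*t,y)=(x\star t\pi)^{-1}\star y=t^{-1}\pi\star x^{-1}\star y=t^{-1}*\theta.$$
By (3), $\theta$ is colinear. Hence (8) is an isomorphism of comodules. Its invariant part $s_\theta:E\to\Omega^1M$ is therefore an isomorphism.

**The connection.** The hypotheses on $i$ give
$$(a\pi\star f\star b\pi)\circ i=a*(f\circ i)*b$$
for all $a,b:H\to Q$ and $f:P\to Q$. Apply this to $\ell(u,u')=(u^{-1}\star u')\circ i$, taking $(u,u')$ to be $(x,x*a)$, then $(x*t,y*t)$, then $(x,y*t)$. The results are (4), (5) and (iii). Also $\ell(1)=1\otimes1$, and (4) gives $\mu\ell(h)=\varepsilon(h)1$, so $\omega$ takes values in $\Omega^1P$. Thus $\omega$ is a strong connection.

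Finally, substitute $s_\theta^{-1}(m\otimes n)=\kappa^{-1}(m\otimes n)=mn_{(1)}\otimes n_{(2)}$ into part 1 of (C). This gives the stated formula for $\nabla$. It agrees with the formula in [M, 4.3] because $m_{(1)}\otimes\pi(m_{(2)})=m\otimes1$. ∎

## 7. Proof of (A)

By (2), $E$ is the kernel of a left $M$-linear map. The functor $P\otimes_M-$ preserves this kernel by flatness. The isomorphism $\chi$ carries $\mathrm{id}\otimes\Delta_R$ to $\mathrm{id}\otimes\Delta$. Hence
$$P\otimes_ME\ \cong\ P\otimes\ker(\Delta\otimes\mathrm{id}-\mathrm{id}\otimes\Delta_L)\ \cong\ P\otimes V.$$
The second isomorphism is $\mathrm{id}\otimes\varepsilon\otimes\mathrm{id}$, with inverse $\mathrm{id}\otimes\Delta_L$. The composite is $p\otimes e\mapsto pe$, which is left $P$-linear and colinear. Extension of scalars, used twice, now gives
$$\mathrm{Hom}^H(V,R^n)\cong\mathrm{Hom}^H_P(P\otimes V,R^n)\cong\mathrm{Hom}^H_P(P\otimes_ME,R^n)\cong\mathrm{Hom}_M\big(E,(R^n)^H\big).$$
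This bijection is $\theta\mapsto s_\theta$, and $(R^n)^H=\Omega^nM$. ∎

## 8. Remark on the classical case

The classical counterparts of (C), Propositions 2.5 and 2.9 of [M], are also two cases of one standard formula. On a manifold, $D$ on tensorial forms corresponds to the exterior covariant derivative $d^\nabla$. For a bundle map $b$ from $TM$ to a vector bundle with connection,
$$(d^\nabla b)(X,Y)=\nabla_X(bY)-\nabla_Y(bX)-b[X,Y].$$
The form $\theta$ corresponds to $b=\mathrm{id}$, and the formula gives the torsion $T(X,Y)$. The form $\gamma$ corresponds to $b=g:TM\to T^*M$, and the formula gives the cotorsion
$$(\nabla_Xg)Y-(\nabla_Yg)X+gT(X,Y).$$
The same formula shows that this is $g$ applied to the torsion of the dual connection $g^{-1}\circ\nabla\circ g$.
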